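# Bernstein–von Mises theorems for randomly rescaled Gaussian process priors

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study priors on functions of $d$ variables obtained by giving a smooth stationary Gaussian process a random length scale and amplitude. For the squared-exponential process we show that a single prior of this type yields both adaptive, nearly optimal contraction rates and a Bernstein–von Mises theorem for all linear functionals of Hölder smoothness $s>(d+1)/2$. In density estimation the normal approximation holds in total variation, with a bound that is valid for every data set, and hence without any assumption on the true distribution. The threshold $(d+1)/2$ is sharp: below it, root-$n$ inference fails at an analytic density. The positive results follow from a theorem for general likelihoods, whose proof uses small deviation bounds and no posterior contraction.

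## 1. Introduction

Smooth stationary Gaussian processes, and the squared-exponential process in particular, are among the most popular priors for an unknown function on $T=[0,1]^d$. Van der Vaart and Van Zanten [18] showed that they give nearly minimax contraction rates in density estimation, regression and classification, once the time axis is rescaled by a factor that depends on the smoothness of the truth. They asked what happens if this factor is random, as it often is in practice, and proved in [20] that the posterior then adapts to every smoothness level.

A contraction rate does not tell whether the spread of the posterior can be trusted. For credible balls in $L_2$ the answer is negative in general ([17], [11]). For smooth functionals, which can be estimated at rate $\sqrt n$ without knowledge of the smoothness, one may hope for a Bernstein–von Mises theorem. The Dirichlet process satisfies such a theorem at every true distribution [13], but it does not produce densities. Rivoirard and Rousseau [15] asked for an analogue for priors on densities.

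The general theorems in this direction ([15], [6]) require the prior to be nearly invariant under a shift in the least favourable direction. This has been verified for priors of fixed regularity or deterministic scale ([5], [6], [12]). Adaptation works against it, and counterexamples for adaptive priors are given in [15] and [6]. Positive results for adaptive priors exist for product priors in white noise [14], for modified Pólya trees [4], and for the error variance in regression, where no shift is needed [8]. For the randomly rescaled process, Yang, Cheng and Dunson [22] found their invariance condition too stringent and recentred the prior using a preliminary estimator. Another option is to correct the posterior afterwards [23].

In this paper we show that for sufficiently smooth functionals no such intervention is needed. Given a fixed stationary process $W^\circ$, we use the prior

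$$W_t=\tau\,W^\circ_{at},\qquad t\in T, \tag{1.1}$$

with a hyperprior on $(a,\tau)$ that depends on neither the sample size nor the functional.

Suppose for instance that $W^\circ$ is the squared-exponential process, that $a^d-1$ is exponentially distributed, and that $\tau=a^\kappa$ for some $\kappa>d/2$. Let $P_W$ have density proportional to $e^W$, and let $\mathbb P_n$ be the empirical measure of *arbitrary* points $x_1,\dots,x_n\in T$. We prove that for $\psi$ in the unit ball of $C^s$, with $s>(d+1)/2$,

$$d_{TV}\Big(\mathcal L\big(\sqrt n(P_W\psi-\mathbb P_n\psi)\mid x_1,\dots,x_n\big),\,N(0,v_n)\Big)\le \frac{C}{v_n(\log n)^{\gamma}} . \tag{1.2}$$

Here $v_n$ is the sample variance of $\psi$, and $C,\gamma>0$ do not depend on the data. We also obtain convergence to a Brownian bridge, uniformly in $\psi$. Credible intervals are therefore asymptotically exact at every true distribution, whether smooth, rough or discrete. The same posterior contracts at the minimax rate, up to a logarithmic factor, whenever the true log-density has some Hölder smoothness.

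Empirical process theory suggests the threshold $d/2$. We show that the correct threshold for this prior is $(d+1)/2$. There is an analytic density, and a function $\psi$ that belongs to $C^s$ for all $s<(d+1)/2$, such that the coverage of credible intervals tends to zero along a subsequence.

The prior (1.1) is far from shift invariant: its paths are analytic, and $\psi$ typically is not. Our proof exploits the hyperprior instead. In outline, at a given scale the prior is effectively flat on frequencies below some level $K$, which is at least roughly $\log n$. Suppose a posterior draw left a large part of the likelihood unexplained at a frequency $J\ge K$. Then a finer scale would have a larger marginal likelihood. Passing to that scale costs about $J^d\log n$ in log prior mass, so the normalized score at frequency $J$ is at most of order $(J^d\log n)^{1/2}$. A $C^s$ function has size $J^{-s}$ at that frequency. The worst case is $J\approx\log n$, which gives an error $(\log n)^{(d+1)/2-s}$.

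This comparison uses only a bound on the derivatives of the log-likelihood. It leads to a theorem for general models, which also covers independent hyperpriors on $a$ and $\tau$. The low frequencies are treated by integration by parts and Stein's method, which Rosa [16] has recently used for semiparametric Bernstein–von Mises theorems. The approximation of $\psi$ from the reproducing kernel Hilbert space (RKHS) is as in [6], and the use of Borell's inequality follows [19].

Our argument needs an amplitude that is able to grow with $a$. It does not cover the prior of [20], in which $\tau$ is constant. We also leave open the boundary case $s=(d+1)/2$.

Section 2 contains the required properties of the priors. In Section 3 we prove the general theorem and apply it to density estimation, regression and classification.

We write $\|\cdot\|_\infty$ for the norm of $C(T)$ and $\|\cdot\|_2$ for that of $L_2(\mathbb R^d)$. The Hölder space of order $s$ on $T$ is $C^s$, with unit ball $C^s_1$ and norm $\|\cdot\|_{C^s}\ge\|\cdot\|_\infty$. The set of real functions in $L_2(\mathbb R^d)$ whose Fourier transform vanishes outside $\{|\lambda|\le B\}$ is denoted by $\mathcal E_B$. The positive constants $c,C$, and those implicit in $\lesssim$, may change from line to line. They depend on the prior and on fixed parameters such as $s$, but never on $n$, $(a,\tau)$ or the data.

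## 2. Prior processes

### 2.1. Smooth stationary processes

Let $W^\circ$ be a centered stationary Gaussian process on $\mathbb R^d$ with a spectral density $m$ such that

$$e^{-b_1|\lambda|^r}\lesssim m(\lambda)\lesssim e^{-b_2|\lambda|^r} \tag{2.1}$$

for some $r,b_1,b_2>0$. We work with a version with smooth paths. The squared-exponential process has $r=2$, and the process on $\mathbb R$ with covariance function $(1+t^2)^{-1}$ has $r=1$. Throughout we put

$$q=r\wedge1,\qquad \nu=1+d/q,\qquad s^*=(d+q)/2 .$$

Thus $s^*=(d+1)/2$ whenever $r\ge1$.

For $\theta=(a,\tau)\in[1,\infty)^2$, let $\Pi_\theta$ be the law of (1.1) on $C(T)$. The corresponding spectral density is $m_\theta(\lambda)=\tau^2a^{-d}m(\lambda/a)$. The RKHS $\mathbb H_\theta$ consists of the restrictions to $T$ of the real functions $h(t)=\int e^{i\lambda\cdot t}\hat h(\lambda)\,d\lambda$ with $\int|\hat h|^2/m_\theta<\infty$. The square norm $\|h\|_\theta^2$ is the least value of this integral ([20], Lemma 4.1). Hence $\|h\|_\infty\lesssim\tau\|h\|_\theta$, and (2.1) gives

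$$\|h\|_\theta\lesssim \tau^{-1}a^{d/2}e^{b_1(B/a)^r}\|h\|_2\qquad\text{if }h\in\mathcal E_B, \tag{2.2}$$

$$\|h\|^2_{\theta'}\lesssim(\tau/\tau')^2(a'/a)^d\|h\|_\theta^2\qquad\text{if }(a'/a)^r\ge b_1/b_2. \tag{2.3}$$

The $C^1$-norm of $W^\circ$ on a unit cube has a Gaussian tail. Covering $[0,a]^d$ by unit cubes, we obtain

$$\Pi_\theta\big(\|w\|_{C^1}>x\tau a^{d+1}\big)\le2e^{-cx^2},\qquad x>0. \tag{2.4}$$

We recall the Cameron–Martin formula (see [2] for this and the other Gaussian facts used below). For $h\in\mathbb H_\theta$ there is a measurable linear functional $U_h$, with law $N(0,\|h\|_\theta^2)$ under $\Pi_\theta$, such that

$$\int F(w)\,d\Pi_\theta(w)=\int F(h+w)\,e^{-U_h(w)-\|h\|_\theta^2/2}\,d\Pi_\theta(w). \tag{2.5}$$

In particular, $\Pi_\theta(\|w-h\|_\infty\le\delta)\ge e^{-\|h\|_\theta^2/2}\,\Pi_\theta(\|w\|_\infty\le\delta)$.

The first lemma is a small deviation bound. Related bounds are in [18], [1] and [3]. We need the precise power of the logarithm, because it determines $s^*$.

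**Lemma 2.1.** *Let $a\ge1$, $L\ge1\vee\log a$ and $K=aL^{1/r}+L$. Then*

$$-\log\Pr\Big(\sup_{t\in T}|W^\circ_{at}|\le e^{-L}\Big)\lesssim K^dL .$$

*Moreover, $(W^\circ_{at}:t\in T)$ is the sum of a polynomial of degree at most $CK$ in each variable and a centered Gaussian process whose uniform norm has mean at most $e^{-L}$.*

*Proof.* Expand $t\mapsto W^\circ_{at}$ in the Chebyshev polynomials $\prod_l\cos(k_l\arccos(2t_l-1))$, $k\in\mathbb N_0^d$. The coefficients $\xi_k$ are jointly Gaussian. Write $\sigma_k^2$ for their variances, and $j=\max_lk_l$.

Shifting the contour of integration by $i$ in the angular variable shows that the $k$th coefficient of $t\mapsto e^{i\omega\cdot t}$ is at most $2^d(1\wedge e^{|\omega|-j})$ in modulus. Hence

$$\sigma_k^2\lesssim e^{-j}+\int_{|\lambda|>j/(2a)}m(\lambda)\,d\lambda\lesssim\exp\big(-c\,(j\wedge(j/a)^r)\big).$$

In particular the series converges uniformly.

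Let $\varepsilon_k=ce^{-L}(1+j)^{-d-1}$, with $c$ so small that $\sum\varepsilon_k\le e^{-L}$. If $j=yK$ with $y\ge1$, then $j\wedge(j/a)^r\ge Ly^q$, whereas $\log(1+j)\lesssim L+\log y$. So for a large constant $C_0$,

$$\sigma_k\le\tfrac12\varepsilon_k(1+j)^{-d-1}\qquad\text{if }j>C_0K .$$

This proves the second assertion.

By Šidák's inequality, the probability in the first assertion is at least $\prod_k\Pr(|\xi_k|\le\varepsilon_k)$. By Markov's inequality, the product over $j>C_0K$ is bounded away from zero. Each of the $O(K^d)$ other factors is at least $c\varepsilon_k\ge e^{-CL}$. □

We fix a linear extension operator $g\mapsto\tilde g$ from functions on $T$ to functions supported in $[-1,2]^d$. It is chosen to be bounded for the uniform norm and for the finitely many Hölder norms in use; higher order reflection provides such an operator. Let $\phi$ be a radial Schwartz function such that $\int e^{i\lambda\cdot t}\phi(t)\,dt$ equals $1$ for $|\lambda|\le1/2$ and $0$ for $|\lambda|\ge1$. Put $\phi_J=J^d\phi(J\cdot)$ and $g_J=\tilde g*\phi_J\in\mathcal E_J$. For $J\ge1$ we have the standard bounds

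$$\|g_J\|\lesssim\|g\|_\infty,\qquad\|\tilde g-g_J\|\lesssim J^{-s}\|g\|_{C^s},\qquad\|g_J\|_{C^s}\lesssim\|g\|_{C^s}, \tag{2.6}$$

where $\|\cdot\|$ is either the uniform or the $L_2$-norm on $\mathbb R^d$. The uniform and Hölder bounds also hold for convolutions of periodic functions with $\phi_J$.

The next lemma shows that the RKHS cheaply resolves frequencies almost up to the level $K$ of Lemma 2.1.

**Lemma 2.2.** *Fix $s>0$ and $\epsilon\in(0,1)$. Let $L\ge1$ and $K=aL^{1/r}+L$. For every $\psi\in C^s$ there exists $h\in\mathbb H_\theta$ with $\|h\|_\infty\lesssim\|\psi\|_\infty$, $\|h\|_{C^s}\lesssim\|\psi\|_{C^s}$ and*

$$\|\psi-h\|_\infty\lesssim K^{-(1-\epsilon)s}\|\psi\|_{C^s},\qquad\|h\|_\theta\lesssim\tau^{-1}a^{d/2}\exp\big(CL^{1-\epsilon/2}\big)\|\psi\|_\infty .$$

*Proof.* Put $J=K^{1-\epsilon}$. If $aL^{1/r}\ge L$, then $J/a\le2L^{(1-\epsilon)/r}$, and $h=\psi_J$ works by (2.2) and (2.6).

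Otherwise $N=\lceil J\rceil\lesssim L^{1-\epsilon}$. Define

$$\chi(t)=\prod_{l=1}^d\frac{\sin t_l}{t_l},\qquad u_l(t)=\frac N2\sin\frac{t_l}N,\qquad\vartheta_l(t)=\arccos u_l(t),$$

the last for $t\in T$. The function $\chi$ is positive on $T$. The map $\vartheta$ is a diffeomorphism of $T$ onto a cube inside $[\pi/3,\pi/2]^d$, and the derivatives of $\vartheta$ and of its inverse are bounded uniformly in $N$. Hence $\psi=\chi\cdot(F\circ\vartheta)$ on $T$, for a function $F$ that is even and $2\pi$-periodic in each variable, and whose uniform and Hölder norms are bounded by multiples of those of $\psi$.

The function $F*\phi_N$ is a cosine polynomial. It therefore equals $P(\cos\vartheta_1,\dots,\cos\vartheta_d)$, where $P$ is a polynomial of degree at most $N$ in each variable and $|P|\lesssim\|\psi\|_\infty$ on $[-1,1]^d$. Set $h=\chi\cdot(P\circ u)$ on $\mathbb R^d$. The first three bounds follow from (2.6).

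Both $\chi$ and $P\circ u$ have frequencies in $[-1,1]^d$. Since $|u_l|\le N/2$, Chebyshev's bound on the growth of polynomials gives $|P\circ u|\lesssim N^{dN}\|\psi\|_\infty$. Thus $h\in\mathcal E_{2\sqrt d}$ and $\|h\|_2\lesssim N^{dN}\|\psi\|_\infty$. The last bound follows from (2.2), because $N\log N\lesssim L^{1-\epsilon/2}$. □

### 2.2. Random rescaling

Let $\theta$ have a distribution $\pi$ on $[1,\infty)^2$, and let $\Pi$ be the joint law of $(\theta,W)$. We assume that $\pi$ allows a passage to finer scales. Precisely, there is $\kappa>d/2$ such that for $\pi$-almost every $(a,\tau)$ and all $\rho\ge1$,

$$-\log\pi\big([\rho a,2\rho a]\times[\rho^\kappa\tau,(2\rho)^\kappa\tau]\big)\lesssim(\rho a+\log\tau)^d\log(e\rho a\tau). \tag{2.7}$$

We consider two examples, for which (2.7) is immediate. In both, $a$ has a density on $[1,\infty)$ that lies between $ce^{-Ca^d\log(ea)}$ and $Ce^{-ca^d}$.

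- The *linked prior* has $\tau=a^\kappa$, for some $\kappa>d/2$.
- The *independent prior* has $\tau$ independent of $a$, with a density of at least $ce^{-C\log^2\tau}$ on $[1,\infty)$. This allows inverse gamma, Cauchy and log-normal tails.

The following lemma is obtained by the method of [20].

**Lemma 2.3.** *Let $w_0\in C^\alpha$ for some $\alpha>0$, and put $\varepsilon_n=n^{-\alpha/(2\alpha+d)}(\log n)^\nu$. For both priors and large $n$,*

$$\Pi\big(\|W-w_0\|_\infty\le\varepsilon_n\big)\ge e^{-n\varepsilon_n^2}.$$

*For the linked prior there are also sets $\mathcal F_n$, with $\Pi(W\notin\mathcal F_n)\le e^{-n\varepsilon_n^2\log n}$, that can be covered by $\exp(n\varepsilon_n^2(\log n)^C)$ uniform balls of radius $\varepsilon_n$.*

*Proof.* Let $J=n^{1/(2\alpha+d)}$. The set where $a\in[J,2J]$ and $\tau\le(2J)^\kappa$ has $\pi$-mass at least $e^{-CJ^d\log n}$. On this set $\|(w_0)_J\|_\theta^2\lesssim J^d$, by (2.2). By Lemma 2.1, the centered ball of radius $1/n$ has $\Pi_\theta$-mass at least $e^{-CJ^d(\log n)^\nu}$. The first assertion now follows from (2.5) and (2.6).

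For the second assertion we may assume that $a^d\le n\varepsilon_n^2\log^2n$, by the tail bound on $a$. Apply Lemma 2.1 with $L=(\kappa+3)\log n$, Gaussian concentration, and (2.4). Outside an event of probability at most $e^{-n}$, the function $W$ is then within $1/n$ of a polynomial that is bounded by $n^C$ and lies in a fixed space of dimension at most $n\varepsilon_n^2(\log n)^C$. Let $\mathcal F_n$ be the set of these functions, and use the volume bound for covering numbers. □

We use two known consequences of such bounds ([9], [10], [19]; see Section 3 of [20]). They apply in density estimation, Gaussian regression and logistic regression with true parameter $w_0$. First, the prior mass bound implies that events of prior probability at most $e^{-cn\varepsilon_n^2\log n}$ have posterior probability tending to zero. Second, the three bounds together imply contraction at the rate $\varepsilon_n(\log n)^C$. The distance is the Hellinger distance for densities, and the empirical $L_2$-distance for regression functions.

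## 3. Posterior limit distributions

### 3.1. General likelihoods

Let $n\ge8$, and let $\ell:C(T)\to\mathbb R$ be twice continuously Fréchet differentiable, with

$$\|\ell'(0)\|\le Mn,\qquad\sup_w\|\ell''(w)\|\le Mn,\qquad Z:=\int e^{\ell(W)}\,d\Pi<\infty . \tag{3.1}$$

We think of $\ell$ as a log-likelihood, but it is a fixed function and need not be concave. The posterior $\Pi_n$ of $(\theta,W)$ has density $e^{\ell(W)}/Z$ relative to $\Pi$. We write $\mathbb E_n$ and $\mathcal L_n$ for expectations and laws under $\Pi_n$. The normalized score and information are

$$S_w(g)=n^{-1/2}\ell'(w)(g),\qquad I_w(g,h)=-n^{-1}\ell''(w)(g,h),$$

and we drop the subscript when $w=W$.

Fix $\eta\in(0,1)$ and define the following functions of $\theta$, and an event:

$$L=\log(\tau\sqrt n),\qquad K=aL^{1/r}+L,\qquad D=K^dL,\qquad G=\big\{a^d\le(\tau\sqrt n)^{1-\eta}\big\}.$$

Then $K\ge L\ge\frac12\log n\ge1$. Also $L\le K^q$, so that $\sqrt D\le K^{s^*}$. On $G$ we have $\log a\le L$. Conditions (2.1), (2.7) and (3.1) are in force throughout this subsection, and constants depend on $\ell$ only through $M$.

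The next lemma is the main step. It bounds the score in all smooth directions at once, including those outside the RKHS.

**Lemma 3.1.** *Let $s>d/2$. There is a random variable $R$ with $\mathbb E_n1_GR^2\lesssim1$ such that on $G$, for all $g\in C^s$,*

$$|S(g)|\le R\sqrt D\,\big(\|g\|_\infty+K^{-s}\|g\|_{C^s}\big).$$

*Moreover, if $V$ is standard normal given $\theta$ under the prior, then $\mathbb E_n1_GV^2/D\lesssim1$.*

*Proof.* Fix $\theta\in G$ satisfying (2.7). Put $\delta=1/(n\tau^2)$ and

$$Q(w)=\inf\{\|h\|_\theta:\|w-h\|_\infty\le\delta\}.$$

Since $\delta/\tau\ge e^{-3L}$, Lemma 2.1 gives $\varphi:=-\log\Pi_\theta(\|w\|_\infty\le\delta)\lesssim D$. Borell's inequality states that $\Pi_\theta(Q\le x)\ge\Phi(\Phi^{-1}(e^{-\varphi})+x)$, where $\Phi$ is the standard normal distribution function. As $\Phi^{-1}(e^{-\varphi})\ge-\sqrt{2\varphi}$, it follows that

$$\int e^{Q^2/8}\,d\Pi_\theta\le2e^{\varphi/2}\le e^{CD}. \tag{3.2}$$

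For $i\ge0$ define

$$R_i(w)=\sup\big\{|S_w(g)|:g\in\mathcal E_{2^iK},\ \|g\|_2\le1,\ \|g\|_\infty\le1\big\},\qquad D_i=2^{id}(1+i)^\nu D .$$

We claim that for every $w$,

$$\ell(w)+cR_i(w)^2\le\log Z+\tfrac1{16}Q(w)^2+CD_i . \tag{3.3}$$

We prove this by bounding $Z$ from below by the contribution of a finer scale. Let $\rho=C_12^iK/(aL^{1/r})\ge C_1$, and let $\theta'=(a',\tau')$ lie in the rectangle in (2.7). Since $\kappa>d/2$, (2.3) and (2.2) show that for a sufficiently large constant $C_1$,

$$\|h\|_{\theta'}^2\le\tfrac1{32}\|h\|_\theta^2,\qquad\|g\|_{\theta'}\lesssim\tau^{-1}a^{d/2}e^{L/2}\le\sqrt n . \tag{3.4}$$

Here $h\in\mathbb H_\theta$ is arbitrary, and $g$ is as in the definition of $R_i$.

We have $\log\rho\lesssim(1+i)L$ and $\rho a+\log\tau\lesssim2^iK$. By (2.7), the rectangle therefore has $\pi$-mass at least $e^{-CD_i}$. Lemma 2.1, applied with $a'$ and $C(1+i)L$ in place of $a$ and $L$, gives

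$$\Pi_{\theta'}\big(v:\|v\|_\infty\le n^{-1/2}\big)\ge e^{-CD_i}.$$

On this ball $\ell(h'+v)\ge\ell(h')+\ell'(h')(v)-M/2$, for any $h'\in\mathbb H_{\theta'}$. Apply (2.5), restrict the integral to the ball, and remove the linear terms by symmetry and Jensen's inequality. This gives

$$\log\int e^\ell\,d\Pi_{\theta'}\ge\ell(h')-\tfrac12\|h'\|^2_{\theta'}-CD_i . \tag{3.5}$$

We may assume that $Q=Q(w)$ is finite. The infimum is then attained at some $h$, because balls in $\mathbb H_\theta$ are compact in $C(T)$. Take $h'=h+xg/\sqrt n$ with $x\in\mathbb R$. By (3.4), $\frac12\|h'\|_{\theta'}^2\le Q^2/32+Cx^2$. By Taylor's formula,

$$\ell(h')\ge\ell(w)+\ell'(w)(h-w)+xS_w(g)-M(1+x^2).$$

Since $\|w\|_\infty\le\delta+C\tau Q$, we have

$$|\ell'(w)(h-w)|\le Mn(1+\|w\|_\infty)\delta\le C(1+Q)\le Q^2/32+C .$$

Inserting these bounds in (3.5) and integrating over the rectangle, we find

$$\log Z\ge\ell(w)+xS_w(g)-Cx^2-Q^2/16-CD_i .$$

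Maximizing over $x$ and $g$ proves (3.3).

Now (3.3) is a bound on the posterior density $e^\ell/Z$. By (3.2) and the Cauchy–Schwarz inequality, $\int e^{Q^2/16+V^2/8}\,d\Pi_\theta\le e^{CD}$. Hence, for a large enough $C$,

$$\mathbb E_n1_G\exp\big(cR_i^2+V^2/8-CD_i\big)\le1 .$$

Using $x\le y+e^{x-y}$ and $D_i\ge1$, we conclude that $\mathbb E_n1_G(R_i^2+V^2)/D_i\lesssim1$. The case $i=0$ gives the assertion about $V$.

Finally, write $g=g_K+\sum_{i\ge1}(g_{2^iK}-g_{2^{i-1}K})$. By (2.6), the bound on $S(g)$ holds with $R=C\sum_{i\ge0}2^{-is}R_i/\sqrt D$. The $L_2(\Pi_n)$-norm of $1_GR$ is at most $C\sum_i2^{i(d/2-s)}(1+i)^{\nu/2}$, which is finite. □

**Theorem 3.2.** *Let $s>s^*$ and $0<\gamma<s-s^*$.*

*(i) For every $\psi\in C_1^s$ we have $\mathbb E_n1_GS(\psi)^2\lesssim1$ and, for $0<v\le M$,*

$$d_{TV}\big(\mathcal L_n(S(\psi)),N(0,v)\big)\le\frac Cv\Big((\log n)^{-\gamma}+\mathbb E_n1_G|I(\psi,\psi)-v|\Big)+\Pi_n(G^c).$$

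*(ii) Consider a sequence of functions $\ell=\ell_n$ satisfying (3.1) with the same $M$. Suppose that $\Pi_n(G^c)\to0$, and that for every $\psi\in C^s$ the variable $I(\psi,\psi)$ tends in $\Pi_n$-probability to a constant $v(\psi)$. Then $\mathcal L_n(S)$ converges weakly in $\ell^\infty(C_1^s)$ to the law of a tight, centered Gaussian process that is linear in $\psi$ and has variance function $v$.*

*Proof.* Choose $\epsilon>0$ with $(1-2\epsilon)s\ge s^*+\gamma$. Fix $\theta\in G$, and let $h$ be the approximation of $\psi$ given by Lemma 2.2. Let $f$ have a bounded, continuous derivative.

We apply the Gaussian integration by parts formula $\int\partial_hF\,d\Pi_\theta=\int FU_h\,d\Pi_\theta$ to $F(w)=f(S_w(\psi))e^{\ell(w)}$. All terms are integrable, because $e^\ell\in L_2(\Pi_\theta)$ by (3.2) and (3.3), and $S_w$ grows at most linearly in $\|w\|_\infty$. With $X=S(\psi)$, the result is

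$$\mathbb E_n\big[Xf(X)-I(\psi,h)f'(X)\mid\theta\big]=\mathbb E_n\big[f(X)\Delta\mid\theta\big],\qquad\Delta=S(\psi-h)+U_h/\sqrt n . \tag{3.6}$$

Write $U_h=\|h\|_\theta V$. We have $\sqrt D\lesssim a^{d/2}L^{\nu/2}$ and $a^d\le e^{(1-\eta)L}$, so Lemma 2.2 gives

$$\sqrt D\,\|h\|_\theta/\sqrt n\lesssim e^{-\eta L}L^{\nu/2}\exp\big(CL^{1-\epsilon/2}\big)\|\psi\|_\infty\lesssim n^{-\eta/4}\|\psi\|_\infty .$$

Together with Lemma 3.1 this yields

$$|\Delta|\lesssim R\,K^{s^*-(1-\epsilon)s}\|\psi\|_{C^s}+n^{-\eta/4}\|\psi\|_\infty|V|/\sqrt D . \tag{3.7}$$

In particular, $\mathbb E_n1_G\Delta^2\lesssim(\log n)^{-2\gamma}$ for $\psi\in C^s_1$. Taking $f(x)=x$ in (3.6) and using $2X\Delta\le X^2+\Delta^2$, we obtain

$$\mathbb E_n[X^2\mid\theta]\le C\|\psi\|_\infty^2+\mathbb E_n[\Delta^2\mid\theta]. \tag{3.8}$$

This proves the moment bound in (i).

Since $|I(\psi,\psi-h)|\lesssim(\log n)^{-\gamma}$, integration of (3.6) over $G$ gives

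$$\big|\mathbb E_n1_G\big(Xf(X)-I(\psi,\psi)f'(X)\big)\big|\lesssim(\log n)^{-\gamma}\Big(\big(\mathbb E_n1_Gf(X)^2\big)^{1/2}+\sup|f'|\Big). \tag{3.9}$$

For continuous $u:\mathbb R\to[0,1]$, Stein's equation $vf'(x)-xf(x)=u(x)-\int u\,dN(0,v)$ has a continuously differentiable solution with $|f|\le\sqrt{\pi/(2v)}$ and $|f'|\le2/v$ ([7], Lemma 2.4). Inserting this solution in (3.9) and taking the supremum over $u$ completes the proof of (i).

We turn to (ii). If $v(\psi)>0$, then $S(\psi)$ converges in law by (i). If $v(\psi)=0$, then $S(\psi)$ tends to zero in probability, by (3.9) with $f(x)=x$. Because $S$ is linear, all marginals converge. It remains to prove asymptotic tightness ([21], Section 1.5).

Put $J=K^{1-2\epsilon}$, and let $e_k(t)=e^{ik\cdot t}$ for $k\in\mathbb Z^d$. Apply (3.7) and (3.8) to the real and imaginary parts of $e_k$, with $\bar s=s^*/\epsilon$ in place of $s$. If $|k|\le J$, then $K^{s^*-(1-\epsilon)\bar s}\|e_k\|_{C^{\bar s}}\lesssim1$. Hence, uniformly in $k$,

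$$\mathbb E_n1_G1_{\{|k|\le J\}}|S(e_k)|^2\lesssim1 . \tag{3.10}$$

For $\psi\in C_1^s$, let $\psi^{(B)}$ be the convolution of $\phi_B$ with the $2\pi$-periodization of $\tilde\psi$. By Lemma 3.1 and (2.6),

$$|S(\psi-\psi^{(J)})|\lesssim R(\log n)^{-\gamma}\quad\text{on }G.$$

Fix $J_0$ and $t\in(d/2,s)$, and let $n$ be so large that $J\ge J_0$ for all $\theta$. The Fourier coefficients $c_k$ of $\psi^{(J)}-\psi^{(J_0)}$ vanish unless $J_0/2\le|k|\le J$, and they satisfy $\sum|k|^{2t}|c_k|^2\lesssim1$. By the Cauchy–Schwarz inequality and (3.10),

$$\mathbb E_n1_G\sup_{\psi\in C_1^s}\big|S(\psi-\psi^{(J_0)})\big|^2\lesssim(\log n)^{-2\gamma}+\sum_{|k|\ge J_0/2}|k|^{-2t}.$$

The right side tends to zero as $n\to\infty$ and then $J_0\to\infty$. The processes $\psi\mapsto S(\psi^{(J_0)})$ take values in a fixed finite-dimensional space and are bounded in probability. Asymptotic tightness follows. □

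The theorem takes the place of the usual invariance condition on the prior. Suppose that a functional $\Xi$, an estimator $\hat\Xi_n$ and a direction $\psi\in C^s$ satisfy

$$\sqrt n\big(\hat\Xi_n-\Xi(W)\big)-S(\psi)\to0$$

in posterior probability. Under the conditions of (ii), the Bernstein–von Mises theorem for $\Xi$ then follows from Slutsky's lemma. In the three models below this expansion is exact.

### 3.2. Density estimation

For $w\in C(T)$, let $P_w$ be the distribution with density $p_w=e^w/\int_Te^w$. Given points $x_1,\dots,x_n\in T$ with empirical measure $\mathbb P_n$, let $\Pi_n$ be the posterior corresponding to $\ell(w)=\sum_i\log p_w(x_i)$. When the points are a random sample from a density $p_0$, we write $\mathbb E_0$ for the expectation over the sample. The Hellinger distance is denoted by $d_H$.

**Theorem 3.3.** *Consider the linked prior, and let $s>s^*$ and $0<\gamma<s-s^*$.*

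*(i) There is a constant $C$ such that (1.2) holds for all $n\ge2$, all $x_1,\dots,x_n\in T$, and all $\psi\in C_1^s$ with $v_n=\mathbb P_n\psi^2-(\mathbb P_n\psi)^2>0$.*

*(ii) If $\mathbb P_n$ converges weakly to any probability measure $P_0$ on $T$, then $\mathcal L_n(\sqrt n(P_W-\mathbb P_n))$ converges weakly in $\ell^\infty(C_1^s)$ to the law of the $P_0$-Brownian bridge.*

*(iii) If the points are a random sample from $p_0$, with $\log p_0\in C^\alpha$ for some $\alpha>0$, then*

$$\mathbb E_0\Pi_n\big(d_H(p_W,p_0)>n^{-\alpha/(2\alpha+d)}(\log n)^C\big)\to0 .$$

*Proof.* Since $v_n\le1$, we may assume that $n$ is large. We have

$$S_w(\psi)=\sqrt n(\mathbb P_n-P_w)\psi,\qquad I_w(\psi,\psi)=P_w\psi^2-(P_w\psi)^2,$$

so the derivative bounds in (3.1) hold with $M=2$.

The density $p_w$ exceeds $e^{-1}\|p_w\|_\infty$ on a set of volume at least $c(1+\|w\|_{C^1})^{-d}$. Hence $\|p_w\|_\infty\lesssim(1+\|w\|_{C^1})^d$, and (2.4) gives

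$$\int e^\ell\,d\Pi_\theta\le e^{Cn\log(na)}.$$

By the tail bound on $a$, it follows that $Z<\infty$, and that the set $\{a^d>n\log^2n\}$ contributes at most $e^{-cn\log^2n}$ to $Z$. On the other hand, $Z\ge e^{-2n}\Pi(\|W\|_\infty\le1)$. Thus $\Pi_n(a^d>n\log^2n)\le e^{-n}$ for all data.

Since $\kappa>d/2$, we can choose $\eta>0$ with $1-(1-\eta)\kappa/d<(1-\eta)/2$. For large $n$, the inequality $a^d\le n\log^2n$ then implies $a^d\le(a^\kappa\sqrt n)^{1-\eta}$. Therefore $\Pi_n(G^c)\le e^{-n}$.

For $\psi\in C^s_1$ we have

$$|I(\psi,\psi)-v_n|\le n^{-1/2}\big(|S(\psi^2)|+2|S(\psi)|\big).$$

The moment bound in Theorem 3.2 gives $\mathbb E_n1_G|I(\psi,\psi)-v_n|\lesssim n^{-1/2}$. Assertions (i) and (ii) now follow from that theorem. Assertion (iii) follows from Lemma 2.3. □

By (i) and the Berry–Esseen theorem, equal-tailed credible intervals for $P_0\psi$ have asymptotically exact coverage under random sampling. This holds uniformly over all distributions $P_0$ under which the variance of $\psi$ is bounded away from zero.

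For the independent prior we obtain the same limits under a smoothness condition on the truth.

**Theorem 3.4.** *Consider the independent prior, and a random sample from $p_0$ with $\log p_0\in C^\alpha$ for some $\alpha>d/2$. Let $s>s^*$. Then the left side of (1.2) tends to zero in probability for every nonconstant $\psi\in C^s$, and the convergence in Theorem 3.3(ii) holds in probability.*

*Proof.* As a function of the data, $Z$ is a probability density on $T^n$, so it is almost surely finite. By Lemma 2.3 and the tail bound on $a$, the event $\{a^d>n\varepsilon_n^2\log n\}$ has posterior probability tending to zero. Since $\alpha>d/2$, we have $n\varepsilon_n^2\log n\le n^{(1-\eta)/2}$ for small $\eta$ and large $n$. Hence $\Pi_n(G^c)\to0$ in probability. The last paragraph of the preceding proof now applies along almost surely convergent subsequences. □

We next show that $s^*$ cannot be lowered. As in the counterexamples of [15] and [6], the true density has small, widely separated components that the posterior does not pick up. To reach the exact threshold we need an upper bound on small ball probabilities that matches Lemma 2.1.

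**Theorem 3.5.** *Consider the linked prior. Each of the following statements holds along a subsequence of sample sizes, for a random sample from some positive, infinitely differentiable density $p_0$. If $r\ge1$, then $p_0$ can be taken analytic.*

*(i) There is a function $\psi$, belonging to $C^s$ for every $s<s^*$, such that*

$$\mathbb E_0\Pi_n\big(\sqrt n(P_W-P_0)\psi\le-c\log\log n\big)\to1 .$$

*(ii) If $d=1$, then*

$$\mathbb E_0\Pi_n\Big(\sup_t\big|P_W[0,t]-P_0[0,t]\big|\ge c\sqrt{(\log n)/n}\Big)\to1 .$$

*Proof.* We first construct $p_0$. For a sequence $n_k$ and a large constant $\Lambda$, to be chosen, put $L_k=\log n_k$ and $B_k=\Lambda L_k^{1/q}$.

For (i) let $\omega_k(t)=\chi(t)\cos(2B_kt_1)$, with $\chi$ as in Lemma 2.2. For (ii) let $\omega_k(t)=\omega(B_k(t-1/2))$, where $\omega\ne0$ is a real Schwartz function with frequencies in $\{1\le|\lambda|\le3\}$. In both cases $\hat\omega_k$ is square integrable, has compact support inside $\{B_k\le|\lambda_1|\le3B_k\}$, and satisfies $\int|\hat\omega_k|\lesssim1$. The number $\sigma_k^2=\int_T\omega_k^2$ is of order $1$ in the first case, and of order $1/B_k$ in the second. Put

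$$w_0=\sum_k\delta_k\omega_k,\qquad\delta_k=\sigma_k^{-1}\sqrt{L_k^\nu/n_k},\qquad p_0=p_{w_0},$$

and let $w_{<k}$ be the sum of the first $k-1$ terms.

Given $\Lambda$, we choose the $n_k$ recursively, so large that $\sum\delta_k\|\omega_k\|_\infty\le1$ and, for $k\ge2$,

$$L_k\ge n_{k-1}^2,\qquad\log L_k\ge B_{k-1}^{s^*+2},\qquad\sup_{1\le a\le2}\|w_{<k}\|_\theta^2\le L_k .$$

Eventually $\delta_k\le e^{-L_k/3}$. Hence $w_0$ is infinitely differentiable, and for $q=1$ the series converges on a complex neighbourhood of $T$. From now on we write $n=n_k$, $L=L_k$, $B=B_k$, and let $k\to\infty$. We call an event *negligible* if its expected posterior probability tends to zero.

By (2.5) and Lemma 2.1, $\Pi(\|W-w_{<k}\|_\infty\le1/n)\ge e^{-CL^\nu}$. The functions $w$ in this ball are bounded by $2$ and satisfy $\int_T(w-w_0)^2\lesssim L^\nu/n$. The first two moments of $\log(p_0/p_w)$ under $p_0$ are therefore $O(L^\nu/n)$. By Lemma 8.1 of [9], the integrated likelihood ratio is at least $e^{-CL^\nu}$ with probability tending to one. By Fubini's theorem, events of prior probability at most $e^{-C_1L^\nu}$ are then negligible, for a constant $C_1$ that does not depend on $\Lambda$.

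In particular, by the tail bound on $a$ and (2.4), we may assume that $a\le L^{\nu+1}$ and $\|W\|_{C^1}\le L^C$. Put $u=\log(p_W/p_0)$. By Theorem 3.3(iii) with $\alpha>d$, we may also assume that

$$\int_T(u^2\wedge1)\lesssim d_H^2(p_W,p_0)\le n^{-2/3}.$$

Let $\beta=1/(2d+4)$. If $|u|$ exceeded $n^{-\beta}$ at some point, the Lipschitz bound would make this integral at least $n^{-1/2}L^{-C}$. So outside a negligible event,

$$\|u\|_\infty\le n^{-\beta},\qquad\int_Tu^2\lesssim n^{-2/3}. \tag{3.11}$$

We now show that (3.11) forces $a$ to be small. Let $N=\lfloor c_0aL^{1/r}\rfloor$, and consider the values of $W$ at the points $j/N$, for $j\in\{0,\dots,N-1\}^d$. Under $\Pi_\theta$, for real numbers $z_j$,

$$\operatorname{var}\sum_jz_jW_{j/N}\ge(2\pi N)^d\inf_{[-\pi N,\pi N]^d}m_\theta\ \sum_jz_j^2\ge n^{-\beta}\sum_jz_j^2,$$

by (2.1), if $c_0$ is small enough. Given the value at the origin, the other $N^d-1$ values therefore have a density bounded by $n^{\beta(N^d-1)/2}$. The event $\|u\|_\infty\le n^{-\beta}$ confines each of them to an interval of length $4n^{-\beta}$. Its $\Pi_\theta$-probability is thus at most $(4n^{-\beta/2})^{N^d-1}$.

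This is below $e^{-C_1L^\nu}$ as soon as $aL^{1/r}\ge C_2L^{1/q}$, where $C_2$ does not depend on $\Lambda$. Hence we may assume that

$$a\le C_2L^{1/q-1/r}. \tag{3.12}$$

Next we construct a test function that detects $\omega_k$ but not $W$. Let $l=\lceil5L\rceil$, and let $\zeta$ be the convolution of $1_{[1/4,3/4]}$ with $l$ uniform densities on $[-1/(8l),1/(8l)]$. Then $1_{[3/8,5/8]}\le\zeta\le1_{[1/8,7/8]}$, and

$$\int|\zeta'|\le2,\qquad|\zeta^{(j)}|\le(8l)^j\quad(j<l),\qquad\Big|\int e^{i\xi t}\zeta(t)\,dt\Big|\le(8l/|\xi|)^l .$$

Put $g_k(t)=\zeta(t_1)\omega_k(t)$. If $\Lambda$ is large, then

$$\Big|\int_Te^{i\lambda\cdot t}g_k(t)\,dt\Big|\lesssim(16l/B)^l\le n^{-5}\qquad\text{for }|\lambda_1|\le B/2 .$$

Consequently $\int_Tg_k$ and $\int_Tw_{<k}g_k$ are $O(n^{-5})$. Under (3.12), the $\Pi_\theta$-variance of $\int_TWg_k$ is at most

$$C\tau^2\big(n^{-10}+e^{-c(B/a)^r}\big)\le n^{-9},$$

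again for large $\Lambda$. This fixes $\Lambda$, and shows that the event $|\int_TWg_k|>1/n$ is negligible.

The function $u$ differs from $W-w_0$ by a constant of size $O(L^C)$. The terms of $w_0$ with index above $k$ sum to $O(1/n)$. By (3.11), outside a negligible event,

$$(P_W-P_0)\frac{g_k}{p_0}=\int_T(e^u-1)g_k=-\delta_k\int_T\zeta\omega_k^2+O(n^{-2/3})\le-c\,\sigma_k\sqrt{L^\nu/n}. \tag{3.13}$$

In case (ii), $\sigma_k^2L^\nu$ is of order $L$, and the functions $g_k/p_0$ have uniformly bounded variation. The assertion follows from (3.13) by partial integration.

In case (i) take

$$\psi=\sum_jL_j^{-\nu/2}(\log L_j)\,g_j/p_0 .$$

We have $\|g_j\|_{C^s}\lesssim B_j^s$ for $s\le s^*+1$, and $\nu/2=s^*/q$. Hence $\psi\in C^s$ for all $s<s^*$. We split $\sqrt n(P_W-P_0)\psi$ according to the index $j$.

- The term $j=k$ contributes at most $-c\log L$, by (3.13).
- The terms $j>k$ contribute $o(1)$, because their sum has uniform norm $O(1/n)$.
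- The sum of the terms $j<k$ has $C^{s^*+1}$-norm $O(B_{k-1}^{s^*+1})=o(\log L)$. By Theorem 3.2(i), and Chebyshev's inequality for $\mathbb P_n-P_0$, it contributes $o(\log L)$ in probability.

This proves (i). □

For $s\le d/2$ the Brownian bridge of the uniform distribution is not tight in $\ell^\infty(C_1^s)$, so no prior can satisfy Theorem 3.3(ii). The threshold $s^*$ approaches this limit as $r\downarrow0$, while the prior remains adaptive to all smoothness levels.

### 3.3. Fixed design regression

Suppose we observe $Y_1,\dots,Y_n$ at arbitrary design points $t_1,\dots,t_n\in T$, and use the model $Y_i=w(t_i)+e_i$ with independent $N(0,\sigma^2)$ errors. Write $\langle f,g\rangle_n=n^{-1}\sum_if(t_i)g(t_i)$, with norm $\|\cdot\|_n$, and use the same notation for the vector $Y$. We put the linked prior on $w$. For $\ell(w)=-n\|Y-w\|_n^2/(2\sigma^2)$ we have

$$S_w(\psi)=\sigma^{-2}\sqrt n\,\langle Y-w,\psi\rangle_n,\qquad I_w(\psi,\psi)=\sigma^{-2}\|\psi\|_n^2 .$$

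Suppose that $\|Y\|_n$ is bounded by a fixed constant. Then (3.1) holds, $\ell\le0$ and $Z\ge e^{-Cn}$. It follows as in Theorem 3.3 that $\Pi_n(G^c)\le e^{-n}$ for large $n$. For $\psi\in C^s_1$, with $s>s^*$ and $0<\gamma<s-s^*$, Theorem 3.2 gives

$$d_{TV}\Big(\mathcal L_n\Big(\frac{\sqrt n\,\langle W-Y,\psi\rangle_n}{\sigma\|\psi\|_n}\Big),N(0,1)\Big)\lesssim\frac1{\|\psi\|_n^2(\log n)^\gamma}.$$

This bound is uniform in $\sigma$ on compact subsets of $(0,\infty)$. By conditioning, it remains true when $\sigma$ has an independent prior on such a set.

If the model holds with known $\sigma$, and $\|\psi\|_n$ stays away from zero, then credible intervals for $\langle w_0,\psi\rangle_n$ have asymptotically exact coverage for every bounded regression function $w_0$. If in addition $w_0\in C^\alpha$, then by Lemma 2.3 the same posterior contracts in $\|\cdot\|_n$ at the rate of Theorem 3.3(iii).

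### 3.4. Classification

Suppose that $Y_1,\dots,Y_n$ are independent binary variables with $\Pr(Y_i=1)=f_0(t_i)$, where the $t_i\in T$ are fixed or conditioned upon. We model $f_0$ as $f_W=\Psi(W)$, with $\Psi$ the logistic distribution function and $W$ drawn from the linked prior. The log-likelihood satisfies (3.1) with $M=1$, and

$$S_w(\psi)=\sqrt n\,\langle Y-f_w,\psi\rangle_n,\qquad I_w(\psi,\psi)=\langle f_w(1-f_w),\psi^2\rangle_n .$$

Again $\ell\le0$ and $Z\ge e^{-Cn}$, so that $\Pi_n(G^c)\le e^{-n}$ for large $n$. Let $\psi\in C_1^s$ with $s>s^*$. By the moment bound in Theorem 3.2, the posterior of $\langle f_W,\psi\rangle_n$ contracts around $\langle f_0,\psi\rangle_n$ at rate $n^{-1/2}$, for every function $f_0$.

Suppose now that $\Psi^{-1}(f_0)\in C^\alpha$ for some $\alpha>0$, however small. By Lemma 2.3 the posterior contracts in $\|\cdot\|_n$ at the rate of Theorem 3.3(iii). Put $v_n=\langle f_0(1-f_0),\psi^2\rangle_n$, so that $|I(\psi,\psi)-v_n|\le\|f_W-f_0\|_n$. If $v_n$ stays away from zero, Theorem 3.2 gives

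$$\mathbb E_0\,d_{TV}\Big(\mathcal L_n\big(\sqrt n\,\langle f_W-Y,\psi\rangle_n\big),N(0,v_n)\Big)\to0 .$$

Since $v_n$ is the sampling variance of $\sqrt n\langle Y,\psi\rangle_n$, credible intervals are asymptotically exact in this model as well.
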